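\documentclass[reqno,12pt]{amsart}
\usepackage[margin=2.85cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[The MF property without random matrices]{On amalgamated free products of Abelian groups and the MF property, without random matrices}
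\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Seebach's theorem that the reduced $C^*$-algebra of an amalgamated free product of countable Abelian groups is MF, and of the tensor product embedding behind it. Earlier proofs rest on the theorem of Haagerup and Thorbj{\o}rnsen for free groups. Ours does not, and it reproves that $C^*_r(\F_n)$ is MF. The matrix approximations are perturbations of small rank of regular representations of finite quotients.
\end{abstract}

\maketitle

\section{Introduction}

The extension semigroup of Brown, Douglas and Fillmore need not be a group, as Anderson \cite{A} discovered. Haagerup and Thorbj{\o}rnsen \cite{HT} proved that it is not a group for $C^*_r(\F_n)$, $n\geq 2$, by showing with random matrices that this algebra is MF in the sense of \cite{BK}. Hadwin, Li, Shen and Wang \cite{HLSW} deduced the MF property for a large class of reduced free products. Seebach \cite{S} then treated an amalgamated free product $G=\star_H G_i$ of countable Abelian groups. He constructed an embedding
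\[
C^*_r(G)\to C^*_r(\star(G_i/H))\otimes L^\infty(\hat H)
\]
and concluded from \cite{HLSW} that $C^*_r(G)$ is MF.

More amalgams have been handled since. Schafhauser \cite{Sc2} allows amenable groups with a common normal subgroup, using classification theory and the free product theorem of Hayes \cite{H}. Group doubles are treated in \cite{GKMP} with Toeplitz--Pimsner algebras and in \cite{GJKPR} with selflessness. As far as we know, every earlier route to Seebach's theorem contains a proof of strong convergence for some random matrix model, the shortest such proof being the polynomial method of \cite{CGTV}. This is where the difficulty of the theorem has been.

In this paper we prove both of Seebach's statements from textbook facts. The embedding (Theorem \ref{embed}) takes a few lines, and needs neither Borel sections nor weak containment. The MF property (Theorem \ref{main}) is proved without probability and without quoting any case of the theorem. The idea is that the regular representation of a large finite quotient violates the norm bounds of the reduced algebra only on a subspace of small relative dimension. We repair it there by tensoring with a path of representations. The extra dimensions which this requires are so few that they can be found inside the original space. We obtain no rates of convergence, and no information about random matrices themselves.

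The tools have a history. The path is the one used by Cuntz \cite{C} and by Julg and Valette \cite{JV} to prove $K$-amenability. Tensoring with it is the method by which Seebach and Thomsen \cite{ST} and Manuilov and Thomsen \cite{MT} prove that extensions are semi-invertible, and these papers are the closest to ours in technique. Substituting a quasicentral approximate unit for the parameter of a path goes back to Connes and Higson \cite{CH} and Voiculescu \cite{V}. The plan of absorbing an auxiliary representation in a part of trace zero comes from Schafhauser's proof \cite{Sc1} of the Tikuisis--White--Winter theorem. What we add is that these ideas combine to give matrix approximations for non-amenable groups, with a dimension count (Lemma \ref{fold}) in place of an absorption theorem.

\section{Preliminaries}

Tensor products of $C^*$-algebras are minimal, $\K$ denotes the compact operators and $\tr$ is the normalized trace of a matrix. Let $\Gamma$ be a countable group. We write $\lambda$ for its left regular representation and $\tau$ for the canonical faithful trace on $C^*_r(\Gamma)$. A unitary representation of $\Gamma$ is identified with its extension to $C^*(\Gamma)$, and is called \emph{tempered} if it vanishes on $\ker\lambda$. We use the following standard facts.

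\begin{enumerate}
\item[(F1)] \emph{A tensor product of two representations is tempered if one of the factors is.} Indeed, $\sigma\otimes\lambda$ is a multiple of $\lambda$ by Fell's absorption principle \cite[Theorem 2.5.5]{BO}, and if $\nu=\theta\circ\lambda$ then $\sigma\otimes\nu=(\id\otimes\theta)\circ(\sigma\otimes\lambda)$.

\item[(F2)] \emph{If $\Lambda\subseteq\Gamma$ is an amenable subgroup, the representation on $\ell^2(\Gamma/\Lambda)$ is tempered.} Indeed, the state of the cyclic vector $\delta_\Lambda$ is the limit of the vector states of $\lambda$ given by F{\o}lner sets of $\Lambda$, so it vanishes on the ideal $\ker\lambda$.

\item[(F3)] \emph{If $J$ is a closed ideal in a separable $C^*$-algebra $A$, the convex hull of any approximate unit of $J$ contains a sequence of positive contractions $e_j$ with $\|e_jx-x\|\to0$ for $x\in J$ and $\|e_ja-ae_j\|\to0$ for $a\in A$} \cite[Theorem 1]{Ar}. Such a sequence is called a quasicentral approximate unit.
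\end{enumerate}

\begin{lemma}\label{trace}
Let $B$ be a unital $C^*$-algebra with a faithful tracial state $\varphi$, and let $\psi:\Gamma\to U(B)$ be a homomorphism with $\varphi(\psi(g))=0$ for $g\neq1$. Then $\psi$ extends to a trace preserving embedding $C^*_r(\Gamma)\to B$.
\end{lemma}

\begin{proof}
For $a\in C^*(\Gamma)$ we have $\varphi(\psi(a^*a))=\tau(\lambda(a^*a))$. Both traces are faithful, so $\ker\psi=\ker\lambda$.
\end{proof}

A separable $C^*$-algebra is \emph{MF} if it embeds in $\prod_j M_{d_j}/\sum_j M_{d_j}$ for some integers $d_j$, where $\sum$ denotes the ideal of null sequences. This property passes to subalgebras, to closures of increasing unions, and to tensor products with separable Abelian $C^*$-algebras \cite[Proposition 3.3.6 and Section 3.4]{BK}.

\section{The result}

Until the end of the proof of Proposition \ref{free} we fix a free product $Q=Q_1\star\dots\star Q_n$ of finitely generated Abelian groups. We need three lemmas. The first two are classical, see \cite{G} and \cite{C,JV}, and we include their short proofs.

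\begin{lemma}\label{rf}
The group $Q$ is residually finite.
\end{lemma}

\begin{proof}
A reduced word $w\neq1$ remains reduced when the $Q_i$ are replaced by suitable finite quotients, so we may assume that the $Q_i$ are finite. Let $X$ be the finite set of reduced words no longer than $w$. Let $Q_i$ act by left multiplication on those cosets $Q_ix$ which lie in $X$, and trivially on the rest of $X$. In the resulting action of $Q$ on $X$, the element $w$ moves $1$ to $w$.
\end{proof}

Choose normal subgroups $N_1\supseteq N_2\supseteq\cdots$ of $Q$, of finite indices $d_k$, with trivial intersection. Let $\pi_k$ be the representation of $Q$ on $\cH_k=\ell^2(Q/N_k)$. If $g\neq1$ then $\tr\pi_k(g)=0$ for large $k$, and hence
\begin{equation}\label{weak}
\lim_k\tr\pi_k(a)=\tau(\lambda(a)),\qquad a\in C^*(Q).
\end{equation}

Let $Q$ act on the set $\Omega=\{o\}\sqcup(Q\times\{1,\dots,n\})$ by $so=o$ and $s(g,i)=(sg,i)$. The corresponding representation $\nu_0$ on $\cL=\ell^2(\Omega)$ is the sum of the trivial representation and $n$ copies of $\lambda$.

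\begin{lemma}\label{path}
There are unitary representations $\nu_t$, $0\leq t\leq1$, of $Q$ on $\cL$, starting at $\nu_0$, such that $\nu_1$ is tempered and $t\mapsto\nu_t(g)-\nu_0(g)$ is a norm continuous path in $\K$ for each $g\in Q$.
\end{lemma}

\begin{proof}
Let $w_i$ be the transposition of $o$ and $(1,i)$. Join $1$ to $w_i$ by a continuous path of unitaries $u_i(t)$ which fix all basis vectors other than $\delta_o$ and $\delta_{(1,i)}$. Define $\nu_t$ on the free factors by
\[
\nu_t(s)=u_i(t)\nu_0(s)u_i(t)^*,\qquad s\in Q_i.
\]
Only the temperedness of $\nu_1$ needs proof. Define a bijection $\beta$ from $\Omega$ to the $Q$-set $Y=Q\sqcup Q/Q_1\sqcup\dots\sqcup Q/Q_n$ by $\beta(o)=1\in Q$ and
\[
\beta(g,l)=\begin{cases} g\in Q&\text{if the reduced word $g$ ends with a letter from $Q_l$,}\\ gQ_l\in Q/Q_l&\text{otherwise.}\end{cases}
\]
The map $\beta w_i$ is $Q_i$-equivariant. Indeed, it sends $o$ to the coset $Q_i$ and $(s,i)$ to $s$ for all $s\in Q_i$. Any other point $(g,l)$ is fixed by $w_i$, and for such a point and $s\in Q_i$ the word $sg$ ends in $Q_l$ exactly when $g$ does. Thus $\beta w_isw_i=s\beta$ for $s\in Q_i$. So $\beta$ identifies $\nu_1$ with the representation on $\ell^2(Y)$, which is tempered by (F2).
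\end{proof}

For a finite set $F\subseteq Q$, let $\cL_F\subseteq\cL$ be the span of $\delta_o$ and the $\delta_{(g,i)}$ with $g\in F$. Let $\C[\Omega]$ be the union of these spaces. The next lemma says that a small piece of $\pi_k\otimes\nu_0$ fits inside $\pi_k$.

\begin{lemma}\label{fold}
Let $F\subseteq Q$ be finite and non-empty, and let $E_k\subseteq\cH_k$ be subspaces with $\dim E_k/d_k\to0$. For all large $k$ there is a linear map $V:\cH_k\otimes\C[\Omega]\to\cH_k$ which intertwines $\pi_k\otimes\nu_0$ with $\pi_k$, satisfies $V(\xi\otimes\delta_o)=\xi$, and is isometric on $E_k\otimes\cL_F$.
\end{lemma}

\begin{proof}
Let $k$ be so large that $F$ injects into $Q/N_k$. Choose a maximal set $S\subseteq Q/N_k$ for which the sets $Fs$, $s\in S$, are disjoint. Then the sets $gS$, $g\in F$, are disjoint as well. By maximality $F^{-1}FS=Q/N_k$, so $|S|\geq d_k/|F|^2$. Put
\[
E'=\sum_{g\in F}\pi_k(g)^{-1}E_k,\qquad X=\ell^2(S)\cap(E')^\perp.
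\]
Since $\dim E'=o(d_k)$, we have $\dim X\geq|S|-\dim E'\geq n\dim E'$ for large $k$. So there are operators $T_1,\dots,T_n$ on $\cH_k$ which map $E'$ isometrically onto mutually orthogonal subspaces of $X$. The formulas
\[
V(\xi\otimes\delta_o)=\xi,\qquad V(\xi\otimes\delta_{(g,i)})=\pi_k(g)T_i\pi_k(g)^{-1}\xi\qquad(\xi\in\cH_k,\ g\in Q)
\]
define an intertwiner. For $g\in F$ it maps $E_k\otimes\delta_{(g,i)}$ isometrically into $\pi_k(g)T_iE'\subseteq\ell^2(gS)$. These spaces are mutually orthogonal as $(g,i)$ varies. They are also orthogonal to $E_k=V(E_k\otimes\delta_o)$, because $\pi_k(g)^{-1}E_k\subseteq E'\perp X$.
\end{proof}

\begin{prop}\label{free}
The algebra $C^*_r(Q)$ is MF.
\end{prop}

\begin{proof}
Put $A=C^*(Q)$ and $J=\ker\lambda\subseteq A$. We construct a $*$-homomorphism from $A$ to an algebra $\prod_jM_{d_j}/\sum_jM_{d_j}$ whose kernel is $J$.

\medskip
\emph{Step 1: Tensoring with the path.} Define $*$-homomorphisms $\Delta_t:A\to A\otimes B(\cL)$ by $\Delta_t(g)=g\otimes\nu_t(g)$, and let $p$ be the projection onto $\C\delta_o$. Then
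\begin{equation}\label{delta}
\Delta_0(a)=a\otimes p,\qquad\Delta_1(a)=0,\qquad\Delta_t(a)\in J\otimes\K\qquad\text{for }a\in J.
\end{equation}
The two equalities follow from (F1). The map $\Delta_t-\Delta_1$ sends the group elements, and hence all of $A$, into $A\otimes\K$. So $\Delta_t(a)\in A\otimes\K$ for $a\in J$. By (F1) again $(\lambda\otimes\id)(\Delta_t(a))=0$. Thus all matrix entries of $\Delta_t(a)$ lie in $J$, which proves \eqref{delta}.

\medskip
\emph{Step 2: A cutoff of small rank.} Use (F3) to choose quasicentral approximate units $(e_j)$ for $J\subseteq A$ and $(f_j)$ for $\K\subseteq\nu_0(A)+\K$, the latter from the convex hull of the projections onto the spaces $\cL_F$. For fixed $j$, the matrix $\pi_k(e_j)$ has at most $jd_k\tr\pi_k(e_j)$ eigenvalues above $1/j$, and this number is $o(d_k)$ by \eqref{weak}. After replacing $e_j$ by $(e_j-1/j)_+$ we may therefore assume that
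\[
\lim_k\rank\pi_k(e_j)/d_k=0\qquad\text{for each }j.
\]

Let $R_1\subseteq R_2\subseteq\cdots$ be finite sets which contain $1$ and exhaust $Q$. Given $j$, put $E_k=\sum_{g\in R_j}\pi_k(ge_j)\cH_k$, and choose $F$ with $\nu_0(g)f_j\cL\subseteq\cL_F$ for all $g\in R_j$. Take $k=k(j)\geq j$ so large that Lemma \ref{fold} applies and $\dim(E_k\otimes\cL_F)\leq d_k/j$. Let $v_j:\cH_k\otimes\cL\to\cH_k$ be the partial isometry which equals $V$ on $E_k\otimes\cL_F$ and vanishes on the orthogonal complement.

From now on write $\pi_j,\cH_j,d_j$ for $\pi_{k(j)},\cH_{k(j)},d_{k(j)}$, and put $z_j=\pi_j(e_j)\otimes f_j$. Then $\rank v_j\leq d_j/j$, and
\begin{align}
v_j^*v_jz_j&=z_j,\label{v1}\\
v_j(\pi_j(g)\otimes\nu_0(g))z_j&=\pi_j(g)v_jz_j,&&g\in R_j,\label{v2}\\
v_j(\pi_j(e_jae_j)\otimes p)v_j^*&=\pi_j(e_jae_j),&&a\in A.\label{v3}
\end{align}
The first two identities hold because the range of $(\pi_j(g)\otimes\nu_0(g))z_j$ lies in the initial space of $v_j$ for all $g\in R_j$. The third holds because $v_j(\xi\otimes\delta_o)=\xi$ for $\xi$ in the range of $\pi_j(e_j)$.

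\medskip
\emph{Step 3: Using the cutoff as the parameter.} We now calculate with bounded sequences of operators modulo null sequences. Put
\[
\cM=\prod_jB(\cH_j)\Big/\sum_jB(\cH_j),\qquad \cN=\prod_jB(\cH_j\otimes\cL)\Big/\sum_jB(\cH_j\otimes\cL).
\]
Let $v$ and $z$ be the classes of $(v_j)$ and $(z_j)$, so that $z\in\cN$, $0\leq z\leq1$ and $v\cN v^*\subseteq\cM$. Let $\pi:A\to\cM$ and $\sigma_t:A\to\cN$ be the $*$-homomorphisms given by the sequences $\pi_j$ and $(\pi_j\otimes\id)\circ\Delta_t$. Since $\nu_t(g)\in\nu_0(A)+\K$, quasicentrality shows that $z$ commutes with every $\sigma_t(g)$. Since $(e_j\otimes f_j)$ is an approximate unit for $J\otimes\K$, \eqref{delta} gives
\begin{equation}\label{kill}
\sigma_1(a)=0\quad\text{and}\quad(1-z)\sigma_t(a)=0\qquad\text{for }a\in J,\ t\in[0,1].
\end{equation}

Let $D\subseteq\cN$ be the $C^*$-algebra generated by $z$ and all the $\sigma_t(A)$. As $z$ is central in $D$, the formula $f\otimes x\mapsto f(z)x$ defines a $*$-homomorphism from $C[0,1]\otimes D=C([0,1],D)$ to $D$. Let $\rho(a)$ be the image of the continuous function $t\mapsto\sigma_t(a)$. Then $\rho:A\to D$ is a $*$-homomorphism, and in any quotient of $D$ in which $z$ becomes a scalar $t$, the map $\rho$ becomes $\sigma_t$.

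We use this remark twice. In an irreducible representation of $D$ the element $z$ is a scalar $t$, and $\sigma_t(J)$ is sent to zero by \eqref{kill}, whether $t=1$ or $t<1$. In the quotient by the ideal $\overline{zD}$ the element $z$ is $0$. Hence
\begin{equation}\label{rho}
\rho(J)=0,\qquad c(a):=\rho(a)-\sigma_0(a)\in\overline{zD}\quad\text{for all }a\in A.
\end{equation}

\medskip
\emph{Step 4: Correcting $\pi$.} Define a $*$-preserving linear map $\pi':A\to\cM$ by
\[
\pi'(a)=\pi(a)+vc(a)v^*.
\]
Let $x\in\overline{zD}$ and $a\in A$. By \eqref{v1} and \eqref{v2} we have $v^*vx=x$ and $\pi(a)vx=v\sigma_0(a)x$. Taking adjoints, we also get $xv^*\pi(a)=x\sigma_0(a)v^*$. Therefore
\begin{align*}
\pi'(a)\pi'(b)&=\pi(ab)+v\big(\sigma_0(a)c(b)+c(a)\sigma_0(b)+c(a)c(b)\big)v^*\\
&=\pi(ab)+v\big(\rho(a)\rho(b)-\sigma_0(a)\sigma_0(b)\big)v^*=\pi'(ab),
\end{align*}
and $\pi'$ is a $*$-homomorphism.

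If $a\in J$, then $e_jae_j\to a$, so \eqref{delta} and \eqref{v3} give $v\sigma_0(a)v^*=\pi(a)$. Since $c(a)=-\sigma_0(a)$ by \eqref{rho}, it follows that $\pi'(a)=0$.

Conversely, let $\tr_\omega$ be the trace on $\cM$ obtained as the limit of $\tr$ along a free ultrafilter $\omega$. It vanishes on $v\cN v^*$ because $\rank v_j\leq d_j/j$. So $\tr_\omega\circ\,\pi'=\tr_\omega\circ\,\pi=\tau\circ\lambda$ by \eqref{weak}. If $\pi'(a)=0$, then $\tau(\lambda(a^*a))=0$ and $a\in J$. Thus $\pi'$ embeds $A/J=C^*_r(Q)$ in $\cM$.
\end{proof}

We turn to amalgamated products. The map in the next proof has the same form as the one in \cite{S}, where the trace is used to show that it is injective. The trace also shows that it exists, much as in \cite[Lemma 3.1]{Sc2}. The proof is independent of the preceding part of this section.

\begin{theorem}\label{embed}
Let $(G_i)_{i\in I}$ be a finite or countable family of countable discrete Abelian groups with a common subgroup $H$, and let $G=\star_HG_i$. Give $\hat H$ its Haar probability measure $m$. There is an injective $*$-homomorphism
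\[
\psi:C^*_r(G)\to C^*_r(\star(G_i/H))\otimes L^\infty(\hat H),
\]
and it satisfies $(\tau\otimes m)\circ\psi=\tau$.
\end{theorem}

\begin{proof}
The unitary group $U$ of $L^\infty(\hat H)$ is Abelian and divisible, hence an injective $\Z$-module. So the homomorphism $H\to U$ which sends $h$ to the function $\hat h:\gamma\mapsto\gamma(h)$ extends to each $G_i$. The extensions agree on $H$ and define a homomorphism $\chi:G\to U$. The subgroup $H$ is central in $G$ and $G/H=\star(G_i/H)$. Put
\[
\psi(g)=\lambda(gH)\otimes\chi(g).
\]
If $g\notin H$, then $\tau(\lambda(gH))=0$. If $g\in H\setminus\{1\}$, then $\chi(g)=\hat g$ is a non-trivial character of $\hat H$ and has integral $0$. So Lemma \ref{trace} applies with the faithful trace $\tau\otimes m$.
\end{proof}

\begin{theorem}\label{main}
For $G=\star_HG_i$ as in Theorem \ref{embed}, the algebra $C^*_r(G)$ is MF.
\end{theorem}

\begin{proof}
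The group $G/H=\star(G_i/H)$ is the union of an increasing sequence of free products of finitely many finitely generated Abelian groups. By Proposition \ref{free}, $C^*_r(G/H)$ is the closure of an increasing union of MF algebras, and so it is MF. The map $\psi$ embeds $C^*_r(G)$ in the tensor product of this algebra with the separable Abelian $C^*$-algebra generated by $\chi(G)$.
\end{proof}

The two applications in \cite{S} now follow as they do there. We recall the arguments.

\begin{cor}
Suppose in addition that $|I|\geq2$ and $H\neq G_i$ for all $i$. Then $\Ext(C^*_r(G))$ is a group precisely when $|I|=2$ and $H$ has index $2$ in both groups.
\end{cor}

\begin{proof}
In the case named, $G/H$ is the infinite dihedral group. Then $G$ is amenable, $C^*_r(G)$ is nuclear, and $\Ext(C^*_r(G))$ is a group \cite{Ar}. Otherwise $G/H=P\star P'$ with $|P|\geq2$ and $|P'|\geq3$. The kernel of $P\star P'\to P\times P'$ is free of rank $(|P|-1)(|P'|-1)\geq2$ \cite[I.1.3]{Se}, so $G$ is not amenable. By Rosenberg's theorem \cite[V.4.2.13]{B}, $C^*_r(G)$ is then not quasidiagonal. An MF algebra which is not quasidiagonal has a non-invertible extension by $\K$, see \cite{Br}.
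\end{proof}

\begin{theorem}
The map $\psi$ extends to an isomorphism of von Neumann algebras from $L(G)$ onto $L(\star(G_i/H))\,\bar\otimes\,L^\infty(\hat H)$.
\end{theorem}

\begin{proof}
Since $\psi$ preserves faithful normal traces, it extends to a normal embedding. The image contains the elements $1\otimes\hat h$, which generate $1\otimes L^\infty(\hat H)$. It therefore also contains $\psi(g)(1\otimes\chi(g))^*=\lambda(gH)\otimes1$ for every $g\in G$.
\end{proof}

\section{More Examples}

We close with two known results which also come out of the proof of Proposition \ref{free}, and so no longer depend on random matrices.

\begin{example}
The groups $Q_i$ entered the proof only through their residual finiteness, in Lemma \ref{rf}, and their amenability, in Lemma \ref{path}. Hence $C^*_r(\star Q_i)$ is MF for every countable family of countable, residually finite, amenable groups. This is a case of \cite[Proposition 3.11]{H}.
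\end{example}

\begin{example}
Let $Q=\F_n$ with free generators $s_1,\dots,s_n$. By polar decomposition, each unitary $\pi'(s_i)\in\cM$ lifts to a sequence of unitary matrices. These lifts define representations $\pi_j'$ of $\F_n$ on $\cH_j$. The trace $\tr_\omega$ factors through the norm ultraproduct along $\omega$, so Step 4 shows that $C^*_r(\F_n)$ embeds in that ultraproduct too. As $\omega$ was arbitrary,
\[
\lim_j\|\pi'_j(a)\|=\|\lambda(a)\|,\qquad a\in\C[\F_n].
\]
The existence of such strongly convergent unitary representations was first proved in \cite{HT}.
\end{example}

\end{document}
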